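\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\begin{document}

\title{Comment on light CP-odd Higgs searches in the $\eta_b$ mass window:\\
exact signal rates in the presence of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was pointed out in \cite{SL} that limits on a light CP-odd Higgs boson $A$
are uncertain between 9.4 and 10.5 GeV, where $A$ mixes with the $\eta_b$
resonances. Later analyses have treated the mixing by numerical
diagonalization, with a diagonal width matrix. In this comment we show that,
at leading order in the $b$-quark velocity, the problem can be solved in closed
form for any number of levels and any coupling strength. The inclusive leptonic
rate of every short-distance process is fixed by the bottomonium Green function
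at a single complex mass. We deduce that the tauonic branching ratio is almost
unsuppressed at one mass between each pair of levels, where it exceeds the
published upper bound, and that the signal lost in $h\to AA$ reappears in the
dimuon signal from gluon fusion. We also obtain a sharp lower bound on the
dimuon yield, valid whatever the interference in production.
\end{abstract}

\maketitle

Searches by BaBar \cite{BaBar}, ALEPH \cite{ALEPH}, LHCb \cite{LHCb} and CMS
\cite{CMSaa} are sensitive to a CP-odd Higgs boson $A$ with a mass near 10 GeV,
and such a particle has lately been proposed \cite{BSW} to explain an excess of
tau pairs in the $\Upsilon$ region \cite{CMStau}. The interpretation of these
data depends on $A-\eta_b$ mixing \cite{DH,DES}. Commenting on the limits of
\cite{DG}, Sanchis-Lozano \cite{SL} argued qualitatively that mixing broadens
the signal, shares it among several peaks, and changes the meaning of
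$BR(A\to\tau^+\tau^-)$. The effect has since been evaluated in two ways. In
\cite{Domingo,DE} the mass eigenstates are added incoherently, and \cite{DE}
concludes that $BR(A\to\tau^+\tau^-)^2$ is replaced by a factor $R\leq0.4$
throughout the window. In \cite{BK,HK,HKMS} a complex mass matrix with diagonal
widths is diagonalized, and the interfering gluonic amplitudes of the $A$-like
eigenstate are summed. This state becomes ambiguous at strong mixing, so that
\cite{HK} stops at reduced couplings of about $\sqrt{4\pi}$.

However, neither a diagonalization nor the choice of an $A$-like state is needed
once all the $\eta_b$ levels are allowed to annihilate coherently. Consider $N$
unmixed levels $\eta_b^0(nS)$, with distinct masses $m_n$ and widths $\Gamma_n$,
together with the unmixed $A$. Their propagator is
\beq
D(s)=(s-{\cal M}^2+iK)^{-1}.
\eeq
The matrix ${\cal M}^2$ has diagonal entries $m_1^2,\dots,m_N^2,m_A^2$, and
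mixing terms $\delta m_n^2$ in the row and column of $A$. The matrix $K$ is the
absorptive part. Both are real and symmetric by CP invariance. In NRQCD, at
leading order in the velocity $v$ and to any order in $\alpha_s$, a $^1S_0$ pair
converts into $A$ and annihilates into light hadrons through one and the same
local operator \cite{BBL}. In terms of the wave functions at the origin,
$\delta m_n^2$ and $K_{An}$ are therefore proportional to $R_n(0)$, and $K_{nn'}$
to $R_n(0)R_{n'}(0)$. With $g_n=\sqrt{m_n\Gamma_n}$ this means
\beq\label{model}
\delta m_n^2=\lambda g_n,\qquad K=\kappa\,ee^T+uu^T,\qquad
e=(0,\dots,0,1)^T,\qquad u=(g_1,\dots,g_N,g)^T .
\eeq
Here $g$ is the direct amplitude from $A$ to the hadronic state into which the
$\eta_b$ annihilate (two gluons at lowest order). It includes the top loop and
the $b\bar b$ states above the window. The constant $\kappa>0$ collects the other
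decays of $A$, among them $\kappa_\ell=m_A\Gamma(A\to\ell^+\ell^-)$. We choose
$\lambda>0$; it is proportional to the reduced coupling $X_d$ of $A$ to down-type
fermions.

The off-diagonal entries of $uu^T$ are comparable to the $\eta_b$ widths, but they
are missing from the mass matrices of \cite{DE,BK,HK}. The structure (\ref{model})
was used by Bodwin, Chung and Wagner \cite{BCW} for Higgs-stoponium mixing. They
resummed the $gg\to\gamma\gamma$ amplitude and evaluated the cross section
numerically. Our point is that the rates themselves can be found exactly.

A process which creates a combination $b$ of the unmixed states yields
\beq\label{yield}
Y_\ell=\frac{\kappa_\ell}{\pi}\int_{-\infty}^{\infty}ds\,|e^TD(s)\,b|^2
\eeq
lepton pairs. As usual in a narrow mass window, $b$, ${\cal M}^2$ and $K$ are taken
to be constant. Let us define
\beq
s_0=m_A^2-\lambda g,\qquad \Lambda^2=\lambda^2+g^2,\qquad
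w=\sqrt{\kappa(\kappa+\Lambda^2)},\qquad \epsilon=\frac{\kappa}{w},\qquad z=s_0+iw,
\eeq
\beq
f(s)=\sum_{n=1}^N\frac{g_n^2}{s-m_n^2},\qquad
Z(s)=i\,\frac{g+\lambda f(s)}{\lambda-gf(s)},\qquad
J=\sum_{n=1}^N\frac{g_n^2}{|z-m_n^2|^2}.
\eeq
Up to normalization, $f$ is the bottomonium Green function at the origin. The
following statements hold for all values of the parameters, whether or not the
resonances overlap:

\begin{itemize}

\item[{\it i)}] When $A$ is produced directly ($b=e$), as in $h\to AA$, its
inclusive leptonic branching ratio is
\beq\label{main}
BR(A\to\ell^+\ell^-)=\frac{\kappa_\ell}{\kappa}\,P,\qquad
P=\epsilon\,\Re q,\qquad q=\frac{1+\epsilon Z(z)}{\epsilon+Z(z)} .
\eeq
One always has $\epsilon^2<P<1$, and neither bound can be improved. Between any two
consecutive $m_n^2$ there is exactly one point $s_*$ with $g+\lambda f(s_*)=0$. If
$s_0=s_*$, then
\beq\label{transp}
P\geq\frac1{1+\nu_*},\qquad \nu_*=\sum_n\frac{\delta m_n^4}{(s_*-m_n^2)^2}.
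\eeq

\item[{\it ii)}] The branching ratio of an eigenstate $\eta_i$, with pole at
$s=M_i^2-iM_i\gamma_i$, depends on the hadronic spectrum only through its own mass
and width:
\beq\label{peak}
BR(\eta_i\to\ell^+\ell^-)=
\frac{\kappa_\ell\Lambda^2}{\kappa\Lambda^2+(M_i^2-s_0)^2+(M_i\gamma_i-\kappa)^2}.
\eeq
Moreover, for any $\rho>0$, the part of $P$ which comes from $|s-s_0|>\rho$ is at most
\beq\label{spread}
2\left(\frac{\kappa}{\rho}+\frac{w^2}{\rho^2}\right).
\eeq

\item[{\it iii)}] A short-distance process creates a color-singlet level with an
amplitude proportional to $R_n(0)$. Hence $b=\alpha e+\beta u$, where the complex
numbers $\alpha,\beta$ depend on the process and on its kinematics. The yield is
\beq\label{general}
Y_\ell=\frac{\kappa_\ell}{\kappa}
\Big[|\alpha|^2P+|\beta|^2\kappa(1-P)+2\,\Re(\bar\alpha\beta C)\Big],\qquad
C=-\kappa\,\frac{\Im q+i(1-P)}{\lambda-ig}.
\eeq
Let $\sigma_1=|\beta|^2g_1^2$ be the production rate of the unmixed $\eta_b(1S)$ in
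the same process. Then
\beq\label{floor}
Y_\ell\geq\sigma_1\,\frac{\kappa_\ell}{m_1\Gamma_1}\,\phi,\qquad
\phi=\frac{\Lambda^2J}{1+|f(z)|^2+(\Lambda^2+2\kappa)J}>0 ,
\eeq
with equality for $\alpha=-\beta C/P$.

\end{itemize}

To prove these statements, we first note that $D$ has no pole with $\Im s\geq0$.
Indeed, an eigenvector $\chi$ of ${\cal M}^2-iK$ with eigenvalue $\zeta$ satisfies
\beq\label{width}
-\Im\zeta\;\|\chi\|^2=\kappa|\chi_A|^2+|u^T\chi|^2 .
\eeq
If the right-hand side vanished, the eigenvalue equation would give
$(\zeta-m_n^2)\chi_n=0$. At most one $\chi_n$ could then be nonzero, and
$u^T\chi=0$ would force $\chi=0$.

Now put $\psi=D(s)e$, $G=e^T\psi$, $T=u^T\psi$ and $y=s-s_0$. The function $G$ is
rational and behaves as $1/s$ at infinity, so its principal-value integral over the
real axis is $-i\pi$. Multiplying $(s-{\cal M}^2+iK)\psi=e$ by $\psi^\dagger$ gives
the familiar unitarity relation, for real $s$,
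\beq\label{unit}
-\Im G=\kappa|G|^2+|T|^2 .
\eeq
Its integral reads
\beq\label{sum}
P\equiv\frac\kappa\pi\int ds\,|G|^2=1-\frac1\pi\int ds\,|T|^2 .
\eeq
The last row of the same equation is
$(s-m_A^2+i\kappa)G-\lambda\sum_ng_n\psi_n+igT=1$. Since $\sum_ng_n\psi_n=T-gG$, it
becomes a second relation between the same two amplitudes,
\beq\label{lin}
(y+i\kappa)\,G-(\lambda-ig)\,T=1 .
\eeq
This is where the proportionality of $\delta m_n^2$ and $g_n$ is used. Eliminating
$T$ between (\ref{unit}) and (\ref{lin}), we find for real $s$
\beq\label{key}
|G|^2=\frac{\Re Q(s)}{y^2+w^2},\qquad
Q(s)=\big[2y+i(2\kappa+\Lambda^2)\big]G(s)-1 .
\eeq
Thus the line shape is linear in the propagator. The function $Q$ is analytic for
$\Im s\geq0$ and tends to 1 at infinity, so the Poisson formula gives
\beq\label{poisson}
\frac1\pi\int ds\,\frac{\Re Q(s)}{y^2+\rho^2}=\frac{\Re Q(s_0+i\rho)}{\rho}.
\eeq

It remains to evaluate $Q$. The first $N$ rows of the equation for $\psi$ are
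$(s-m_n^2)\psi_n=g_n(\lambda G-iT)$. They imply $T=gG+f(\lambda G-iT)$, and therefore
\beq\label{comp}
T=\frac{g+\lambda f}{1+if}\,G,\qquad
\psi_n=\frac{(\lambda-ig)\,g_n}{(s-m_n^2)(1+if)}\,G .
\eeq
Using $1+Z=(\lambda+ig)(1+if)/(\lambda-gf)$, Eq.~(\ref{lin}) turns into
$G^{-1}=y+i\kappa+i\Lambda^2Z/(1+Z)$. Consequently
\beq\label{Q}
Q(s_0+i\rho)=\frac{a_++a_-Z}{a_-+a_+Z},\qquad
a_-=\rho+\kappa,\qquad a_+=\rho+\kappa+\Lambda^2 ,
\eeq
with $Z$ taken at $s_0+i\rho$. From the definitions, $\kappa=\epsilon w$ and
$w=\epsilon(\kappa+\Lambda^2)$, so that $1-\epsilon^2=\Lambda^2/(\kappa+\Lambda^2)$.
At $\rho=w$ we then have $a_-/a_+=\epsilon$ and $Q(z)=q$.
Equations (\ref{sum}), (\ref{key}) and (\ref{poisson}) now give (\ref{main}).

For the bounds in {\it i)} we use
\beq\label{Zid}
\Re Z=\frac{-\Lambda^2\,\Im f}{|\lambda-gf|^2},\qquad
1+|Z|^2=\frac{\Lambda^2(1+|f|^2)}{|\lambda-gf|^2},\qquad \Im f(z)=-wJ .
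\eeq
In particular $\Re Z>0$ in the upper half plane. At the point $z$,
\beq\label{two}
\epsilon q-\epsilon^2=\frac{\epsilon(1-\epsilon^2)}{\epsilon+Z},\qquad
1-\epsilon q=\frac{1-\epsilon^2}{1+\epsilon/Z}.
\eeq
Both expressions have a positive real part, whence $\epsilon^2<P<1$. To see that
these bounds are optimal, let $X_d\to0$ with $\kappa,\lambda^2,g^2\propto X_d^2$.
Then $\epsilon$ is fixed, $w\to0$, and $P\to\epsilon^2(1+|Z|^2)/(\epsilon^2+|Z|^2)$,
with $Z$ evaluated at $s_0$. Between consecutive levels $f$ falls monotonically from
$+\infty$ to $-\infty$. Hence $Z$ has exactly one zero $s_*$ there and is also
unbounded there, so both limits are approached.

Returning to finite $X_d$, let $s_0=s_*$. The Cauchy-Schwarz inequality gives
\beq
|g+\lambda f(z)|^2=\lambda^2w^2
\bigg|\sum_n\frac{g_n^2}{(z-m_n^2)(s_*-m_n^2)}\bigg|^2\leq w^2J\,\nu_* .
\eeq
By (\ref{Zid}), $\epsilon\,\Re(1/Z)=\epsilon\Lambda^2wJ/|g+\lambda f(z)|^2
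\geq(1-\epsilon^2)/\nu_*$. Since $\Re(1/\xi)\leq1/\Re\xi$ whenever $\Re\xi>0$, the
second of Eqs.~(\ref{two}) yields
\beq
1-P\leq\frac{(1-\epsilon^2)\,\nu_*}{\nu_*+1-\epsilon^2}\leq\frac{\nu_*}{1+\nu_*},
\eeq
which is (\ref{transp}). The mechanism at work is the decoupling of a state from a
shared decay channel, well known in atomic physics \cite{Fano,FW}.

As for {\it ii)}, an eigenvector obeys (\ref{lin}) with a vanishing right-hand side:
$(\zeta-s_0+i\kappa)\chi_A=(\lambda-ig)\,u^T\chi$. Its leptonic branching ratio is
$\kappa_\ell|\chi_A|^2$ divided by the right-hand side of (\ref{width}), and
(\ref{peak}) follows. Next, $\Re Q\geq0$ on the real axis by (\ref{key}), and
$1/(y^2+w^2)\leq2/(y^2+\rho^2)$ for $|y|>\rho$. By (\ref{poisson}), this region
contributes at most $(2\kappa/\rho)\,\Re Q(s_0+i\rho)$ to $P$. Because $\Re Z>0$,
Eq.~(\ref{Q}) gives $|Q(s_0+i\rho)|\leq a_+/a_-\leq1+(\kappa+\Lambda^2)/\rho$, which
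proves (\ref{spread}).

In {\it iii)} the amplitude is $\alpha G+\beta T$, since $D$ is symmetric. The
diagonal terms of (\ref{general}) are given by (\ref{sum}). The interference term
involves $C=(\kappa/\pi)\int ds\,\bar GT$, and by (\ref{lin})
\beq
(\lambda-ig)\,C=\frac\kappa\pi\,{\rm p.v.}\!\int ds\,
\big[(y+i\kappa)|G|^2-\bar G\,\big].
\eeq
Closing the contour in the upper half plane gives
${\rm p.v.}\int ds\,yQ/(y^2+w^2)=i\pi(q-1)$. Hence
${\rm p.v.}\int ds\,y|G|^2=-\pi\,\Im q$, while ${\rm p.v.}\int ds\,\bar G=i\pi$. This
is the stated value of $C$. The minimum of (\ref{general}) over $\alpha$ lies at
$\alpha=-\beta C/P$ and equals $\kappa_\ell|\beta|^2\phi$, where
\beq
\phi=1-P-\frac{|C|^2}{\kappa P}
=\frac{(1-P)(P-\epsilon^2)-\epsilon^2(\Im q)^2}{(1-\epsilon^2)P}
=\frac{(1-\epsilon^2)\,\Re Z}{\epsilon(1+|Z|^2)+(1+\epsilon^2)\,\Re Z}.
\eeq
In the last step we wrote the numerator as
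$\Re[(1-\epsilon q)(\epsilon\bar q-\epsilon^2)]$ and used (\ref{two}). Inserting
(\ref{Zid}) gives (\ref{floor}) and completes the proof.

For example, let us take three levels at $9.40$, $10.00$ and $10.34$ GeV, with the
values of \cite{DE}:
\[
\delta m_n^2=(0.14,\,0.11,\,0.10)\,X_d\ {\rm GeV}^2,\qquad
\Gamma_1=11.8\ {\rm MeV},\qquad
\kappa_\tau=1.9\times10^{-4}X_d^2\ {\rm GeV}^2\ \ (m_A=10\ {\rm GeV}).
\]
We set $\kappa\simeq\kappa_\tau$, as appropriate at large $\tan\beta$, and let $g$
range from $0$ to $-0.005\,X_d$ GeV. The latter value corresponds to a direct gluonic
width of 13\% of the tauonic one, with the sign that higher levels contribute to $f$.
All the figures below come from direct substitution and are meant as illustrations.
One finds $\lambda^2=0.177X_d^2$ GeV$^2$, $\epsilon^2\simeq10^{-3}$ and
$w=0.0058X_d^2$ GeV$^2$, while $\sqrt{s_0}$ differs from $m_A$ by at most about
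$0.1X_d^2$ MeV. The points $s_*$ do not depend on $X_d$:
\beq\label{masses}
\sqrt{s_*}=9.63-9.73\ {\rm GeV}\quad{\rm and}\quad10.17-10.22\ {\rm GeV},
\qquad \nu_*\leq2.3\times10^{-3}X_d^2 ,
\eeq
the upper ends corresponding to $g=0$. Including the $\eta_b(4S)$ would add a third
such point above the $\eta_b(3S)$.

The spreading of a directly produced signal, discussed in \cite{SL}, can now be
bounded. For $\rho=1$ GeV$^2$, i.e.\ about $\pm50$ MeV in mass, (\ref{spread}) equals
$0.003$ at $X_d=2$ and $0.05$ at $X_d=5$. At such couplings very few of the produced
$A$ give leptons away from the main peak. The important effect is instead the
conversion into hadrons, whose probability is $1-P$.

This conversion works in favor of the dimuon searches. At lowest order, and neglecting
the charm and light-quark loops, gluon fusion is the time reverse of the annihilation
described by $u$. Thus $\alpha=0$, and (\ref{main}) and (\ref{general}) combine into
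the sum rule
\beq\label{compl}
\frac{\kappa}{\kappa_\tau}\,BR(A\to\tau^+\tau^-)+\frac{Y_\mu}{Y_\mu^{\max}}=1,
\qquad Y_\mu^{\max}=\sigma_1\frac{\kappa_\mu}{m_1\Gamma_1}.
\eeq
Wherever mixing removes the tauonic signal of $h\to AA$, it brings the total dimuon
signal close to its maximum. The weak points of gluon fusion are the masses
(\ref{masses}), at which $Y_\mu/Y_\mu^{\max}\leq\nu_*$. Hard gluon emission and
$b\bar b$ fusion have $\alpha\neq0$ and can refill these dips, so that the limits of
\cite{HK,HKMS} should be sensitive to such processes there.

The bound (\ref{floor}) needs no knowledge of $\alpha$. It holds at each point of
phase space with the same $\phi$, and hence for cross sections. Since
$|f(z)|^2\leq J\sum_ng_n^2$, it implies
\beq
\frac1\phi\leq1+\frac{2\kappa+\sum_ng_n^2}{\lambda^2}+\frac1{\lambda^2J},\qquad
\frac1{\lambda^2J}\leq\frac1t+\frac{w^2}{\min_n\delta m_n^4},\qquad
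t=\sum_n\frac{\delta m_n^4}{(s_0-m_n^2)^2}.
\eeq
The second inequality follows by writing each term of $\lambda^2J$ as
$t_n/(1+t_nw^2/\delta m_n^4)$, where $t_n\leq t$ is the corresponding term of $t$.
Between two levels separated by $L$ in $s$, the two adjacent terms alone give
$t\geq[(\delta m_n^4)^{1/3}+(\delta m_{n+1}^4)^{1/3}]^3/L^2$. Above the third level
we keep only $t_3$. With our inputs, $t\geq9\times10^{-4}X_d^2$ for all $\sqrt{s_0}$
between 9.4 and 10.5 GeV, and so
\beq
\frac{\sigma(\mu^+\mu^-)}{\sigma_1}\geq
\frac{6.4\times10^{-6}\,X_d^2}{1.01+1120/X_d^2+0.0034\,X_d^2}.
\eeq
For the conservative value $\sigma_1=882$ nb adopted in \cite{HK} at 8 TeV, this is
about 45 pb at $X_d=10$ and 440 pb at $X_d=20$. For orientation, \cite{HK} quotes an
LHCb acceptance of 0.23 and fiducial limits of a few pb away from the $\Upsilon$
peaks. Large couplings therefore guarantee a sizeable dimuon yield over the whole
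window. This yield may be shared among $N+1$ peaks, some of them close to an
$\Upsilon$. An exclusion limit would thus require a fit of the line shape to the
data \cite{LHCb}, which we have not attempted.

Let us now turn to $h\to AA\to4\tau$. Its amplitude is proportional to
$G(s_1)G(s_2)$, so the factor $BR(A\to\tau^+\tau^-)^2$ in the quantity $\xi^2$ bounded
by ALEPH must be read as
\beq
R=\left(\frac{\kappa_\tau}{\kappa}\,P\right)^2 .
\eeq
This is the reinterpretation called for in \cite{SL}. The ratio $\kappa_\tau/\kappa$
is at least the unmixed branching ratio, which is $0.75-0.9$ in \cite{DE}. At the masses
(\ref{masses}), and for $X_d\leq5$, Eq.~(\ref{transp}) then gives $R>0.5$, and $R$ is
close to 1 if $\kappa\simeq\kappa_\tau$. The bound $R\leq0.4$ of \cite{DE} is therefore
a consequence of adding the $\eta_b$ widths incoherently, and the four-tau limits
apply at these masses with nearly their full strength.

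Close to a level, the strong suppression found in \cite{DE} is confirmed. It affects
the benchmark of \cite{BSW}, which has $m_A=9.5$ GeV, $X_d=1.83$ and a perturbative
tauonic branching ratio of $0.875$. Scaling $\kappa_\tau$ as $m_A^2$, Eq.~(\ref{main})
gives $0.30-0.42$ instead, and only $0.11-0.15$ if $m_A$ is moved to the
$\Upsilon(1S)$ mass. The direct term of the predicted ditau rate drops accordingly, and
the terms of (\ref{general}) containing $\beta$ have to be added to it.

On the other hand, the allowed magnetic transition $\Upsilon(nS)\to\gamma\eta_b^0(nS)$
selects a single level. Its leptonic line shape is proportional to $|\psi_n(s)|^2$,
given in (\ref{comp}), times the cube of the photon energy. At $s=s_*$ one has
$\psi_n=\delta m_n^2G/(s_*-m_n^2)$, with no cancellation. Both masses (\ref{masses}) lie
below the $\Upsilon(3S)$, so radiative decays and the lepton universality tests
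advocated in \cite{SL} keep their sensitivity where gluon fusion loses it.
Spectroscopy also gains a new test from (\ref{peak}), which replaces the branching-ratio
curves obtained by diagonalization in \cite{DES,SL}. For narrow peaks and
$\kappa\simeq\kappa_\tau$, the quantity $[BR(\eta_i\to\tau^+\tau^-)^{-1}-1]^{1/2}$ must
be proportional to $|M_i^2-s_0|$, with the same coefficient for all $i$. No QCD
prediction of the hyperfine splittings enters this relation.

Finally, let us discuss the corrections to (\ref{model}). At relative order $v^2$ the
matrix elements acquire factors linear in the binding energy \cite{GK}. The width matrix
keeps its form, but now $\delta m_n^2=\lambda(m_n^2)\,g_n$ with
$\lambda(s)=\lambda_0+\lambda_1s$. The three ratios $\delta m_n^2/\sqrt{m_n\Gamma_n}$ used
in \cite{DE} follow such a law to within 2\%. The branching ratio can still be computed
exactly. The first $N$ rows of the equation for $\psi$ give
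\beq
\sum_n\delta m_n^2\psi_n=\lambda(s)(T-gG)
-\lambda_1\sum_ng_n\big(\delta m_n^2G-ig_nT\big).
\eeq
Hence (\ref{lin}) holds with $\lambda\to\lambda(s)$ and $g\to g-\lambda_1\sum_ng_n^2$ in
the coefficient of $T$, and with
$y=s-m_A^2+g\lambda(s)+\lambda_1\sum_ng_n\delta m_n^2$. Equation (\ref{key}) follows as
before, now with $\Lambda^2=\lambda(s)^2+(g-\lambda_1\sum_ng_n^2)^2$. Its denominator
$y^2+\kappa^2+\kappa\Lambda^2$ is still a positive quadratic in $s$, with leading
coefficient $c=(1+g\lambda_1)^2+\kappa\lambda_1^2$ and one root $z$ in the upper half
plane. Since $Q\sim i\lambda_1^2s$ at infinity, contour integration gives
\beq
P=\frac\kappa c\left[\frac{\Re Q(z)}{\Im z}+\lambda_1^2\right].
\eeq

Color-octet annihilation and transitions between levels are not of the form
(\ref{model}), and we can only estimate their effect. If they make up a fraction $x$ of
the $\eta_b$ widths, expected to be a few per cent, they add about
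$x\sum_ng_n^2\delta m_n^4/(s_*-m_n^2)^2<0.8\,x\,\kappa$ to the absorptive part of the
$A$ self-energy at the masses (\ref{masses}). This would not alter our conclusions.
Decays into open bottom are not included either, so the results apply as long as the
relevant eigenstates lie below the $B\bar B^*$ threshold.

\end{document}
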